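\documentclass[preprint,amsmath,aps,10pt,tightenlines,showkeys]{revtex4}
\usepackage{amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ain}{a^{\rm in}}
\newcommand{\aout}{a^{\rm out}}

\begin{document}
\title{Dissipative interacting scalar field theory: A nonperturbative covariant formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field with quartic self-interaction is coupled to a continuum of Klein-Gordon fields in $1+1$ dimensions. The system is constructed as a Wightman theory, without cutoffs and for all strengths of both couplings. A nonlinear Langevin equation is derived as an operator identity, with a Gaussian noise current whose covariance does not depend on the self-interaction. For a coupling function without zeros, the mass spectrum of the whole system is proved to be purely absolutely continuous above zero. Thus no massive particle or bound state of the vacuum sector survives the coupling to the reservoir, however weak or strong it is. The response function is shown to vanish at large times, and the damping of the exact propagator is shown to be at least that of the noninteracting theory.
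\end{abstract}
\keywords{Interacting scalar field; Reservoir; Langevin equation; Wightman axioms; Mass spectrum; Decay}
\maketitle

\section{Introduction}

Damped scalar fields are used to describe Casimir forces between absorbing bodies, the production of matter in the early universe, and the mixing of ordinary particles with a hidden sector of continuous mass. In the last two settings the field usually interacts with itself. It can then form bound states or change its vacuum, and one has to ask which of its excitations the medium really damps.

The usual microscopic description of damping couples the system linearly to a bath of oscillators \cite{CL,HB}. Refaei and Kheirandish \cite{RK} made this description Lorentz invariant by taking a continuum of Klein-Gordon fields as the bath. Quadratic Lagrangians of this type go back to Thirring \cite{Thirring}. For a field without self-interaction, Ref.~\cite{RK} gives a Langevin equation, a fluctuation-dissipation relation, and a formula for the field after its initial data have died out. These calculations rest on the linearity of the equations of motion, and the interacting case is left there to perturbation theory.

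The later work on relativistic baths that is closest to ours is perturbative. Meg\'ias, P\'erez-Victoria and Quir\'os \cite{MPQ} resum the one-loop self-energy of a continuum interacting with an ordinary field. Barenboim and Boyanovsky \cite{BB} derive a Langevin equation to second order in the coupling to the bath. Rigorous results on decay exist for nonrelativistic systems with a small parameter, such as an anharmonic oscillator \cite{Maassen}, an atom \cite{BFS} or a moving particle \cite{DFP}. The small parameter can matter, because a strong coupling may push a state out of a continuum and make it stable \cite{VPM}. Singular continuous spectrum has been excluded for $P(\varphi)_2$ Hamiltonians with a spatial cutoff \cite{DG} and for the mass operator of dilation-covariant theories \cite{Kruse}. Neither result applies to an interacting field in a covariant reservoir.

Here we add a quartic self-interaction to the model of Ref.~\cite{RK} and treat it without any expansion. We construct the theory, derive its Langevin equation, and prove our main result: if the coupling function has no zeros, the energy-momentum spectrum is purely absolutely continuous inside the forward cone, for all values of the couplings. In the linear model this amounts to the absence of real zeros of one explicit denominator. With interaction it is a statement about all states created from the vacuum by products of fields. It fails without the reservoir, since the weakly coupled $\varphi^4_2$ theory has an isolated mass shell \cite{GJS}.

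The proof starts from the fact that a state in the singular spectrum cannot emit a reservoir quantum. Because these quanta can be arbitrarily light, causality implies that no multiple commutator of the field can remove a timelike momentum from such a state. We show that the state is then orthogonal to everything the fields create from the vacuum.

\section{Lagrangian}

We set $\hbar=c=1$ and write $x=(t,x_1)$, $p=(p_0,k)$, $p\cdot x=p_0t-kx_1$ and $\p^2=\p_t^2-\p_1^2$. The open forward cone is $V_+$. The Lagrangian density is
\begin{eqnarray}\label{L}
\mathcal L&=&\tfrac12\p_\mu\varphi\,\p^\mu\varphi-\tfrac12m^2\varphi^2-\tfrac{\lambda}{4}:\!\varphi^4\!:\nonumber\\
&&+\,\tfrac12\int_0^\infty d\omega\,\big[\p_\mu Y_\omega\,\p^\mu Y_\omega-\omega^2Y_\omega^2\big]+\int_0^\infty d\omega\,f(\omega)\,\varphi\,Y_\omega .
\end{eqnarray}
The constants $\lambda>0$ and $m>0$ are arbitrary, and Wick ordering refers to the free field of mass $m$. We assume that the real coupling function satisfies
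\begin{equation}\label{f}
f\in C^\infty(0,\infty),\qquad f(\omega)\neq0\ \mbox{ for all }\omega>0,\qquad \int_0^\infty d\omega\,(1+\omega^{-2})f^2(\omega)<\infty .
\end{equation}
An example is $f=c\,\omega e^{-\omega}$ with any $c\ne0$. We put
\begin{equation}
\kappa=\int_0^\infty d\omega\,\frac{f^2(\omega)}{\omega^2},\qquad \sigma(s)=\frac{f^2(\sqrt s)}{2\sqrt s}.
\end{equation}
The linear model is unstable for $\kappa>m^2$, but no restriction on $\kappa$ will be needed when $\lambda>0$.

With $Y_v=\int d\omega\,v(\omega)Y_\omega$ and $J=Y_f$, the equations of motion read
\begin{equation}\label{EL}
(\p^2+m^2)\varphi+\lambda:\!\varphi^3\!:\;=J,\qquad (\p^2+\omega^2)Y_\omega=f(\omega)\varphi .
\end{equation}
The susceptibility $\gamma$ of the medium is that of Ref.~\cite{RK}. Its Fourier transform is
\begin{equation}\label{gamma}
\tilde\gamma(p)=-\int_0^\infty\frac{\sigma(s)\,ds}{s-p^2-i0\,p_0}.
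\end{equation}
It is smooth off the light cone, and $|{\rm Im}\,\tilde\gamma|=\pi\sigma(p^2)$ for $p^2>0$.

We write real-time test functions as $g(x)=\int d^2p\,w(p)e^{ip\cdot x}$, and primes and indices on $g$ carry over to $w$. The operator $\varphi(g)$ lowers the energy-momentum by vectors in ${\rm supp}\,w$. The class of $g$ with $w\in C_c^\infty(V_+)$ is denoted by $\cT$.

\section{Canonical quantization}\label{sec:Q}

We construct the theory at imaginary time and then recover the canonical structure. The letter $C$ denotes constants.

\emph{The Euclidean measure.} Let $C_\omega=(-\nabla^2+\omega^2)^{-1}$ on $\mathbb R^2$. Integrating out the reservoir produces the convolution operator $K=\int d\omega\,f^2C_\omega$. Its kernel is positive, square integrable, and has integral $\kappa$. Let $\nu_\Lambda$ be the Gaussian measure of mass $m$ with Dirichlet conditions on a rectangle $\Lambda$, the field being zero outside. For a bounded external field $b\ge0$ define
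\begin{equation}\label{mu}
d\mu_{\Lambda,b}\propto\exp\Big[-\frac\lambda4\int_\Lambda:\!\varphi^4\!:+\,\frac12\la\varphi,K\varphi\ra+\varphi(b)\Big]\,d\nu_\Lambda .
\end{equation}

This measure is well defined. Raising the mass of $\nu_\Lambda$ to $m'$ only adds a quadratic Wick monomial to the interaction. The operator $K(-\nabla_\Lambda^2+m'^2)^{-1}$ on $L^2(\Lambda)$ has finite trace and norm at most $\kappa/m'^2$. Hence $\exp\frac12\la\varphi,K\varphi\ra$ is in $L^q$ of the new Gaussian measure when $q\kappa<m'^2$.

The same estimate holds uniformly on the lattice, where the new term is a ferromagnetic pair interaction. The lattice approximation and correlation inequalities of Refs.~\cite{GRS,SG,GJ} therefore apply. The moments are nonnegative and increase with $\Lambda$, $b$ and $K$ (Griffiths). The third cumulant is nonpositive (GHS). Increasing functionals are positively correlated (FKG).

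We need two standard facts about the local theory, $K=0$. In a constant external field $B>0$, let $n(B)$ be its infinite-volume magnetization and $G_B\ge0$ its connected two-point function. Then
\begin{equation}\label{local}
n(B)=o(B)\quad(B\to\infty),\qquad \hat G_B(p)\le\min\{n(B)/B,\;|p|^{-2}\}.
\end{equation}
The first follows from the zero-field bound $\log\Ex\,e^{\varphi(g)}\le C(\|g\|_1+\|g\|_{4/3}^{4/3})$ of Ref.~\cite{GJ}, Chap.~12, with $g$ equal to $B$ times the indicator of a large square. The second combines the GHS inequality with the K\"all\'en-Lehmann representation, whose weight has total mass at most one \cite{GJ,FSS}.

We control the reservoir term by a mean-field comparison, an idea used by Thompson for Ising models \cite{Thompson}. Let $\bar n\ge0$ be a bounded function. In Eq.~(\ref{mu}) replace $K$ by $sK$ and $b$ by $b+(1-s)K\bar n$, with $0\le s\le1$. Let $n_s(x)$ and $G^{(s)}(x,y)\geq 0$ be the mean and covariance of this measure. The GHS inequality states that
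\[
{\rm Cov}\big(\varphi(x),\varphi(y)\varphi(z)\big)\le n_s(y)G^{(s)}(x,z)+n_s(z)G^{(s)}(x,y).
\]
Differentiating in $s$ thus gives $\p_sn_s\le G^{(s)}K(n_s-\bar n)$. If $n_0\le\bar n$, it follows that
\begin{equation}
(n_s-\bar n)_+\le\int_0^sds'\,G^{(s')}K(n_{s'}-\bar n)_+ .
\end{equation}
For fixed $\Lambda$ the operators $G^{(s)}K$ are uniformly bounded on $L^2(\Lambda)$. By Gronwall's lemma, $n_0\le\bar n$ therefore implies $n_1\le\bar n$.

Using Eq.~(\ref{local}), fix $B$ with $1+\kappa\,n(B)\le B$. Then $\kappa\hat G_B(0)<1$, so the series $G_*=\sum_{j\ge0}(G_BK)^jG_B$ converges and $\hat G_*(p)\le C/(1+|p|^2)$. Take $b=b_0+g$, with a constant $0\le b_0\le1$ and $0\le g\in C_c^\infty$, and choose $\bar n=n(B)+G_*g$. At $s=0$ the theory is local, and its external field is at most $B+g+KG_*g$. The Griffiths and GHS inequalities give
\[
n_0\le n(B)+G_B(g+KG_*g)=\bar n .
\]
Hence $n_1\le n(B)+G_*g$. Replacing $g$ by $rg$ and integrating over $0\le r\le1$, we obtain
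\begin{equation}\label{exp}
\log\Ex_{\Lambda,b_0}e^{\varphi(g)}\le C\|g\|_1+C\big\la|g|,(1-\nabla^2)^{-1}|g|\big\ra ,
\end{equation}
uniformly in $\Lambda$ and $b_0$. Since the moments are nonnegative, this holds for real $g$ of either sign.

By monotonicity and Eq.~(\ref{exp}), the limit
\[
\mu=\lim_{b_0\downarrow0}\ \lim_{\Lambda\uparrow\mathbb R^2}\mu_{\Lambda,b_0}
\]
exists with all moments. It does not depend on the exhausting sequence of rectangles, so it is Euclidean invariant.

The measure $\mu$ is ergodic. For $b_0>0$, GHS bounds the integral of the connected two-point function by $\Ex\varphi/b_0$. So for $g\geq0$ the average of $\Ex\,\varphi(g)\varphi(g(\cdot-x))$ over $x\in\mathbb R^2$ equals $(\Ex\varphi(g))^2$. By monotonicity in $b_0$, this remains true in the limit. For an FKG measure, the covariances of bounded Lipschitz functions of smeared fields are dominated by the connected two-point function \cite{Newman}, and ergodicity follows.

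The measure $\mu$ is not Gaussian. For a large constant $b$, the comparison applies with $\bar n=n(2b)=o(b)$. Hence $\log\Ex\,e^{r\varphi(g)}=o(r^2)$ for $0\le g\in C_c^\infty$. But the variance does not vanish identically, since the two-point function dominates that of the local theory, which is unbounded at the origin.

To restore the reservoir, let $Y^0$ be an independent Gaussian field with covariance $\delta(\omega-\omega')C_\omega$ and put
\begin{equation}\label{YE}
Y_\omega=Y^0_\omega+f(\omega)\,C_\omega\varphi .
\end{equation}
In finite volume the joint law of $(\varphi,Y)$ is the product of the local $\varphi^4$ measure and the free reservoir measure, weighted by $\exp\int_\Lambda\varphi J$. This is the Euclidean form of Eq.~(\ref{L}), and it is reflection positive for symmetric $\Lambda$. The limit is therefore reflection positive. It is also invariant and ergodic, and the fields $\varphi$ and $Y_v$, with $v\in C_c^\infty(0,\infty)$ or $v=f$, obey a bound of the form (\ref{exp}).

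The reconstruction theorem (Ref.~\cite{OS}; Ref.~\cite{GJ}, Chaps.~6 and 19) now gives Wightman fields on a Hilbert space $\cH$. They have a unique vacuum $\Omega$ and translations $U(x)=e^{i(tH-x_1P)}$.

\emph{Fields at a sharp time.} Let $h$ be a Schwartz function of $x_1$. Let $u=(u_\omega)$ be a continuous family of Schwartz functions, compactly supported in $0<\omega<\infty$. Put
\[
|h|=\|h\|_1+\|h\|_2,\qquad |u|^2=\int d\omega\,(1+\omega^{-2})\,|u_\omega|^2 .
\]
By Fatou's lemma, Eq.~(\ref{exp}) extends to $g=\delta_\tau\otimes h$. Thus the spectral measure of the covariance integrates $|\hat h(k)|^2$. It follows that $X(\tau)=\varphi(\tau,h)+Y(\tau,u)$ exists and is continuous in $\tau$ in every $L^q$, $q<\infty$.

For real $h,u$ with $|h|+|u|\le1$, for $0<\tau\le1$ and $a>0$, and for any choice of signs, we have
\begin{equation}\label{chain}
\Ex\exp\Big[a\sum_{j=1}^n\pm X(j\tau)\Big]\le\exp\big[Cn(a+a^2/\tau)\big].
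\end{equation}
To see this, insert Eq.~(\ref{YE}) and use Eq.~(\ref{exp}). The covariance of mass $\omega$ between times $i\tau$ and $j\tau$ is at most $e^{-\omega\tau|i-j|}/2\omega$, whose sum over $i,j$ is at most $n(1+2/\omega\tau)/2\omega$. Also, $C_\omega$ multiplies both norms in Eq.~(\ref{exp}) by at most $\omega^{-2}$.

We apply the method of multiple reflections \cite{GJ}. Let $[F]\in\cH$ be the vector of a polynomial $F$ in fields at nonnegative times. Let $X$ act by $X[F]=[X(0)F]$, and put $T=e^{-\tau H/2}X^2e^{-\tau H/2}$. For $n=2^j$, repeated use of the Schwarz inequality gives
\[
\|T[F]\|\le\|[F]\|^{1-1/n}\,\|T^n[F]\|^{1/n},\qquad
\|T^n[F]\|^2\le C_F\Big(\Ex\prod_{j=1}^{2n}X(j\tau)^4\Big)^{1/2}.
\]
Use $X^4\le24a^{-4}\cosh aX$ and Eq.~(\ref{chain}) with $a=\sqrt\tau$, and let $n\to\infty$. The result is $\|Xe^{-\tau H/2}\|^2=\|T\|\le C/\tau$. Since $(H+1)^{-1}=\int_0^\infty d\tau\,e^{-\tau(H+1)}$, we obtain
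\begin{equation}\label{Hbound}
\|X(H+1)^{-1}\|\le C(|h|+|u|).
\end{equation}

From now on $t$ is real time and $X(t)=e^{itH}Xe^{-itH}$. The Wightman fields are time averages of these operators. A commutator with $H$ differentiates the test function, so they map $\cD=\bigcap_nD(H^n)$ continuously into itself. The Wightman domain is dense and translation invariant, hence dense in $\cD$, and the Wightman axioms hold on $\cD$. Commutators of sharp-time fields are understood as forms on $\cD$. The operators $X$ commute at equal times, because they act by multiplication.

\emph{Commutation relations.} Write $Du=(\omega^2-\p_1^2)u$ and $f\!\cdot\!u=\int d\omega\,f u_\omega$. Let $X'=\varphi(h')+Y(u')$. Let $F$ be a polynomial in Euclidean fields at times outside $(-\tau_0,\tau_0)$. Gaussian integration by parts in $Y^0$ gives, for $|\tau|<\tau_0$,
\begin{equation}\label{SD}
\Ex\big[\big(-\p_\tau^2Y(\tau,u)+Y(\tau,Du)-\varphi(\tau,f\!\cdot\!u)\big)X'(0)F\big]=\delta(\tau)\,(u,u')\,\Ex F ,
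\end{equation}
where $(u,u')=\int d\omega\,dx_1\,uu'$. Without the factor $X'(0)$ the right side is zero.

The vectors $e^{-\tau_0H}[F]$, $\tau_0>0$, span a dense subspace of $\cD$. So the identity without $X'(0)$ says that $[H,[H,Y(u)]]=Y(Du)-\varphi(f\!\cdot\!u)$ as forms on $\cD$. In real time this is
\begin{equation}\label{HY}
\p_t^2Y(t,u)=-Y(t,Du)+\varphi(t,f\!\cdot\!u).
\end{equation}
By Taylor's formula and Eq.~(\ref{Hbound}), $\Pi(u)=\p_tY(0,u)=i[H,Y(u)]$ is an operator with
\begin{equation}\label{Pibound}
\|\Pi(u)(H+1)^{-1}\|\le C(|u|+|Du|).
\end{equation}
Thus $Y(u)\cD\subset D(H)$, and Eq.~(\ref{HY}) holds in norm on each vector of $\cD$.

Now keep the factor $X'(0)$, and let $\xi,\eta$ be the vectors defined by the negative-time and positive-time factors of $F$. The derivative of $\Ex[Y(\tau,u)X'(0)F]$ is $i\la X'\xi,\Pi(u)\eta\ra$ at $\tau=0^+$, and $i\la\Pi(u)\xi,X'\eta\ra$ at $\tau=0^-$. By Eq.~(\ref{SD}) the jump is $-(u,u')\la\xi,\eta\ra$. Therefore, at equal times,
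\begin{equation}\label{CCR}
[Y(u'),\Pi(u)]=i(u,u'),\qquad[\varphi(h),\Pi(u)]=0,\qquad[\Pi(u),\Pi(u')]=0 .
\end{equation}
The last relation follows by differentiating the first in $t$ and using Eq.~(\ref{HY}).

Finally, integrate by parts in $\varphi$ in finite volume. At noncoincident points, an insertion of $\lambda:\!\varphi^3\!:$ equals an insertion of $J+b_0-(-\nabla^2+m^2)\varphi$. The correlation functions with one Wick cube therefore converge. Their limits are those of the local field $\lambda^{-1}[J-(\p^2+m^2)\varphi]$, which we again call $:\!\varphi^3\!:$. In this sense both of Eqs.~(\ref{EL}) hold. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{For all $\lambda>0$, $m>0$ and all $f$ satisfying Eq.~(\ref{f}), the Lagrangian (\ref{L}) defines a non-Gaussian theory with these properties.}

(Q1) \emph{The fields $\varphi$ and $Y_v$ satisfy the Wightman axioms on $\cD$, with a unique cyclic vacuum.}

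(Q2) \emph{They exist at sharp times, commute at equal times, and obey Eq.~(\ref{Hbound}).}

(Q3) \emph{The reservoir obeys Eqs.~(\ref{HY})--(\ref{CCR}).}
\medskip

The construction also gives (Q1)--(Q3) for $\lambda=0$ and $m^2>\kappa$, where $n(B)=B/m^2$.

\section{Langevin equation}

We isolate the noise by the asymptotic-field method of H{\o}egh-Krohn \cite{HK}. For $g\in\cT$ put $\epsilon=\sqrt{k^2+\omega^2}$ and
\begin{equation}\label{u}
u_\omega(x)=\frac{2\omega}{f(\omega)}\int\frac{dk}{2\epsilon}\,w(\epsilon,k)\,e^{i(\epsilon t-kx_1)} .
\end{equation}
It is here that we need $f$ to have no zeros. We have $(\p^2+\omega^2)u_\omega=0$ and, since $d\epsilon=\omega\,d\omega/\epsilon$, also $f\!\cdot\!u=g$. By Eq.~(\ref{HY}), the operator $a_t(g)=\Pi(t,u(t))-Y(t,\p_tu(t))$ satisfies
\begin{equation}\label{cook}
\p_ta_t(g)=\varphi(t,g(t)).
\end{equation}
On $\cD$ the right side is integrable in $t$, by Eq.~(\ref{Hbound}). So the limits $\ain(g)$ and $\aout(g)$ exist as $t\to-\infty$ and $t\to+\infty$, and
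\begin{equation}\label{inout}
\aout(g)-\ain(g)=\varphi(g).
\end{equation}

Let $a$ stand for either limit. It is bounded by $H+1$ times a seminorm of $w$, and $U(y)a(g)U(y)^{-1}=a(g(\cdot-y))$. Hence $a(g)$ and its adjoint map $\cD$ continuously into itself. Moreover $a(g)$ lowers the energy-momentum by vectors in ${\rm supp}\,w$, so $a(g)\Omega=0$. The commutators of the $a_t$ follow from Eq.~(\ref{CCR}) and do not depend on $t$. In the limit,
\begin{equation}\label{aa}
[a(g),a(g')]=0,\qquad[a(g),a(g')^*]=2\pi\int d^2p\,\frac{w\,\overline{w'}}{\sigma(p^2)} .
\end{equation}

Next let $v\in C_c^\infty(0,\infty)$ and $w\in C_c^\infty(\mathbb R^2)$. Define
\[
y_\omega(t)=\int_t^\infty ds\,\frac{\sin\epsilon(s-t)}{\epsilon}\,g(s),
\]
where $\epsilon$ acts as a function of $-i\p_1$. Then $(\p^2+\omega^2)y_\omega=g$, and Eq.~(\ref{HY}) gives
\[
\p_t\big[\Pi(t,vy)-Y(t,v\p_ty)\big]=\varphi\big(t,f\!\cdot\!(vy)\big)-Y_v(t,g(t)).
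\]
As $t\to+\infty$, $y_\omega$ decays rapidly. As $t\to-\infty$, it rapidly approaches the free wave
\[
2\pi i\int\frac{dk}{2\epsilon}\,\big[w(\epsilon,k)e^{i\epsilon t}-w(-\epsilon,k)e^{-i\epsilon t}\big]e^{-ikx_1}.
\]
Integrating over $t$ and comparing with Eq.~(\ref{u}), we find
\begin{equation}\label{YF}
Y_v(g)=\ain(g_1)+\ain(g_2)^*+\varphi(g_3).
\end{equation}
Here $g_1,g_2\in\cT$ and $g_3$ is a Schwartz function, with
\[
w_1=i\pi\,w\,\frac{v(\omega)f(\omega)}{\omega}\bigg|_{\omega=\sqrt{p^2}}\ \mbox{ on }V_+,\qquad
w_3=w\int\frac{v(\omega)f(\omega)\,d\omega}{\omega^2-p^2-i0\,p_0}.
\]
The function $g_2$ is formed from $\bar g$ as $g_1$ is from $g$.

If ${\rm supp}\,w$ avoids the light cone, we can let $v\to f$ by removing smooth cutoffs in $\omega$. Then $w_1$ becomes $2\pi i\sigma w$, and $w_3\to-\tilde\gamma w$ with all derivatives. Define the noise current by $J^N(g)=\ain(g_1)+\ain(g_2)^*$. On all such test functions, Eqs.~(\ref{EL}) and (\ref{YF}) give the operator identity
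\begin{equation}\label{Langevin}
(\p^2+m^2)\varphi+\lambda:\!\varphi^3\!:+\,\gamma*\varphi=J^N .
\end{equation}
By Eq.~(\ref{aa}), the vacuum correlations of $J^N$ obey Wick's theorem, with
\begin{equation}\label{FDT}
\la\Omega,J^N(g)J^N(g')^*\Omega\ra=2(2\pi)^2\int_{V_+}d^2p\;|{\rm Im}\,\tilde\gamma(p)|\;w\,\overline{w'} .
\end{equation}
The fluctuation-dissipation relation thus receives no correction from the self-interaction.

We also need the commutator of the noise with the field. For a Schwartz function $g$ and $h\in C_c^\infty(\mathbb R^2)$, define the forms \cite{LSZ}
\begin{equation}
R^\pm(g,h)=\iint_{\pm(s-t)>0}ds\,dt\;\big[\varphi(s,g(s)),\varphi(t,h(t))\big].
\end{equation}
Their sum is $[\varphi(g),\varphi(h)]$. Since $a_t(g)$ commutes with $\varphi(t,\cdot)$, Eq.~(\ref{cook}) gives, for $g\in\cT$,
\begin{equation}\label{red}
[\ain(g),\varphi(h)]=-R^-(g,h),\qquad[\aout(g),\varphi(h)]=R^+(g,h).
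\end{equation}

Let $\cP$ be the unital algebra generated by the $\varphi(h)$, $h\in C_c^\infty(\mathbb R^2)$. Let $\bar\cP$ be its closure among the continuous operators on $\cD$, in the topology of pointwise convergence. Multiplication is separately continuous, so $\bar\cP$ is an algebra.

The forms $R^\pm(g,h)$ belong to $\bar\cP$. Indeed, a commutator with $H$ differentiates $g$ and $h$ but not the step function. By Eq.~(\ref{Hbound}), all repeated commutators of $R^\pm$ with $H$ are therefore bounded between two factors $(H+1)^{-1}$. This makes $R^\pm$ continuous on $\cD$. Smoothing the step function gives elements of $\bar\cP$ that converge to $R^\pm$ in all these norms. By Eq.~(\ref{red}) and its adjoint, it follows that
\begin{equation}\label{stable}
[\ain(g),\bar\cP]\subset\bar\cP,\qquad[\ain(g)^*,\bar\cP]\subset\bar\cP .
\end{equation}

\section{Large-time limit}

In the linear model the initial data are forgotten because the propagator has no real pole. We now prove the corresponding statement for the whole interacting system, using only (Q1)--(Q3).

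Let $E$ be the joint spectral measure of $(H,P)$, and write $A(x)=U(x)AU(x)^{-1}$. Fix a compact set $Z\subset V_+$ of Lebesgue measure zero, and let $\psi\in E(Z)\cH$. This vector has bounded energy, so it lies in $\cD$. We show in five steps that $\psi=0$.

\emph{Step 1: $\psi$ neither contains nor emits reservoir quanta.} Let $a$ be $\ain$ or $\aout$, and suppose $\psi\ne0$. Consider those $g\in\cT$ for which ${\rm supp}\,w$ lies in a fixed compact subset of $V_+$. Each $a(g)$ lowers the energy by at least a fixed amount. So there is a largest $n\ge0$ such that $\chi=a(g_n)\cdots a(g_1)\psi\neq0$ for some $g_1,\dots,g_n$ in this class.

Every $a(g)$ of the class annihilates $\chi$ and its translates. Put $\Xi=a(g_1)^*\cdots a(g_n)^*\chi$. By Eq.~(\ref{aa}),
\[
\la\Xi,U(y)\Xi\ra=\la\chi,U(y)\chi\ra\sum_{\pi\in S_n}\prod_{j=1}^n2\pi\int d^2p\;e^{ip\cdot y}\,\frac{w_j\overline{w_{\pi(j)}}}{\sigma(p^2)} .
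\]
If $n\ge1$, the spectral measure of $\Xi$ is a sum of convolutions of a finite measure with integrable functions. It is then absolutely continuous, and $E(Z)\Xi=0$. This contradicts $\la\Xi,\psi\ra=\|\chi\|^2\ne0$. Hence $n=0$, and with Eq.~(\ref{inout}) we get
\begin{equation}\label{dark}
\ain(g)\psi=\aout(g)\psi=\varphi(g)\psi=0\qquad(g\in\cT).
\end{equation}

\emph{Step 2: the same holds for multiple commutators.} Call $A\in\cP$ \emph{dark} if $\int d^2x\,g(x)A(x)\psi=0$ for all $g\in\cT$ and all $\psi\in E(Z)\cH$. This is equivalent to
\begin{equation}\label{dark2}
E(\Gamma')\,A\,E(\Gamma)=0\quad\mbox{for all compact $\Gamma\subset Z$ and $\Gamma'$ with }\Gamma-\Gamma'\subset V_+ .
\end{equation}
In one direction, take $w$ constant near $\Gamma-\Gamma'$. In the other, cut the initial and final momenta into small cells. By Eq.~(\ref{dark}), every $\varphi(h)$ is dark. We claim that if $A$ is dark, so is $[\varphi(h),A]$.

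Take $\Gamma,\Gamma'$ as in Eq.~(\ref{dark2}), with $\psi\in E(\Gamma)\cH$ and $\chi\in E(\Gamma')\cH$. Choose a nonempty open set $O$ with compact closure in $V_+$, so close to the origin that $\Gamma-\Gamma'-\bar O\subset V_+$. If ${\rm supp}\,w\subset O$, the vector $a(g)^*\chi$ has momenta in $\Gamma'+\bar O$. Equations (\ref{dark}) and (\ref{dark2}) then give
\begin{equation}\label{soft}
\la\chi,[a(g),A]\psi\ra=\la a(g)^*\chi,A\psi\ra=0
\end{equation}
for both $\ain$ and $\aout$.

Write $A$ as a sum of monomials $\varphi(h_1)\cdots\varphi(h_n)$. Let $r^\pm(g)$ be the corresponding sum of the terms
\[
\sum_{j=1}^n\la\chi,\varphi(h_1)\cdots R^\pm(g,h_j)\cdots\varphi(h_n)\psi\ra .
\]
These are tempered distributions in $g$. By locality, $r^\pm$ is supported in a translate of $\pm\bar V_+$. Its Fourier transform is therefore the boundary value of a function analytic in a tube. By Eqs.~(\ref{red}) and (\ref{soft}), this boundary value vanishes on $O$. The edge-of-the-wedge theorem (Ref.~\cite{SW}, Theorem 2-17) then gives $r^\pm=0$. Consequently
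\[
\la\chi,[\varphi(h),A]\psi\ra=r^+(h)+r^-(h)=0
\]
for every $h$, which proves the claim.

Let $\mathfrak g\subset\cP$ be the Lie algebra generated by the $\varphi(h)$. It is spanned by nested commutators, so all its elements are dark. It is stable under translations and their derivatives.

\emph{Step 3: the light rays.} Darkness says nothing about lightlike momentum transfer. We deal with it by an argument modelled on Buchholz's collision theory of waves \cite{Buchholz}.

We use two known consequences of boost invariance (see also Ref.~\cite{Kruse}). Suppose a Borel set $N$ meets each boost orbit in a null set of rapidities, and let $N_\theta$ be the boosted set. Then $\int d\theta\,\|E(N_\theta)\xi\|^2=0$ by Fubini's theorem. The integrand is continuous, so $E(N)=0$. Hence $E$ is absolutely continuous on each open light ray, with respect to length. Likewise $P$ is absolutely continuous on $\Omega^\perp$, so $U(0,x_1)\to|\Omega\ra\la\Omega|$ weakly as $|x_1|\to\infty$. This is the cluster property.

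Put $e_\pm=(1,\pm1)$ and let $A_\pm\in\cP$. We claim that if
\begin{equation}\label{rays}
c=\la\Omega,A_+(se_+)A_-(te_-)\psi\ra
\end{equation}
does not depend on $s$ and $t$, then $c=0$.

Equation (\ref{rays}) remains true for the averages $B_\pm=S^{-1}\int_0^Sds\,A_\pm(se_\pm)$, which are still localized in bounded regions. Let $\Xi_t=B_-(te_-)^*B_+(te_+)^*\Omega$. Then $c=\la\Xi_t,\psi\ra$, so $|c|\le\|\psi\|\,\|E(Z)\Xi_t\|$. For fixed $y$ and $t\to\infty$, locality and clustering give
\[
\la\Xi_t,U(y)\Xi_t\ra\to\la B_+^*\Omega,U(y)B_+^*\Omega\ra\,\la B_-^*\Omega,U(y)B_-^*\Omega\ra .
\]
By L\'evy's continuity theorem, the spectral measure of $\Xi_t$ converges weakly to $\varrho_+*\varrho_-$, where $\varrho_\pm$ is the spectral measure of $B_\pm^*\Omega$. Since $Z$ is closed,
\[
|c|^2\le\|\psi\|^2\,(\varrho_+*\varrho_-)(Z).
\]

Now let $S\to\infty$. By the mean ergodic theorem, $\varrho_\pm$ converges in total variation to a spectral measure carried by the closed ray $p\cdot e_\pm=0$. Each limit is an atom at the origin plus an absolutely continuous measure on the ray. Their convolution is the sum of a measure on $\p V_+$ and an absolutely continuous measure on the plane. It gives zero weight to $Z$, so $c=0$.

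\emph{Step 4: $\psi$ is orthogonal to $\cP\Omega$.} We prove by induction on $n$ that
\begin{equation}
W(x^{(1)},\dots,x^{(n)})=\la\Omega,L_1(x^{(1)})\cdots L_n(x^{(n)})\psi\ra
\end{equation}
vanishes for all $L_j\in\mathfrak g$. For $n=0$ this is true because $0\notin Z$.

Assume it for $n-1$. Exchanging two neighbouring factors changes $W$ by an expression with $n-1$ factors from $\mathfrak g$. So $W$ does not depend on the order of the factors. Putting $L_j$ first shows that, as a function of $x^{(j)}$, $W$ is the Fourier transform of a measure on $\bar V_+$. Putting $L_j$ last shows that this measure vanishes in $V_+$, because $L_j$ is dark. Hence $\p_+\p_-W=0$ in each variable, where $\p_\pm=\p_t\pm\p_1$.

Apply one of $\p_+$, $\p_-$ in each of the $n$ variables. If $\p_\mp$ is applied to $x^{(j)}$, the result is invariant under translations of $x^{(j)}$ along $e_\pm$. Collect the factors carrying $\p_-$ into $A_+$ and those carrying $\p_+$ into $A_-$; an empty product is $1$. The result has the form (\ref{rays}), so it vanishes by Step 3.

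Thus every derivative of $W$ that is of first order in each variable vanishes. Consequently, any derivative of first order in each of $x^{(2)},\dots,x^{(n)}$ is independent of $x^{(1)}$. Send $x^{(1)}$ to spatial infinity. By clustering, this derivative tends to $\la\Omega,L_1\Omega\ra$ times an expression with $n-1$ factors, which is zero. Repeating the argument with $x^{(2)},\dots,x^{(n)}$ in turn gives $W=0$. So $\psi$ is orthogonal to $\cP\Omega$, and hence to $\bar\cP\Omega$.

\emph{Step 5: $\psi$ is orthogonal to every state.} By (Q1), the polynomials in $\varphi(g)$ and $Y_v(g)$, with $v\in C_c^\infty(0,\infty)$ and $w\in C_c^\infty(\mathbb R^2)$, create a dense set from $\Omega$. Insert Eq.~(\ref{YF}). Using Eqs.~(\ref{aa}) and (\ref{stable}), move each $\ain$ to the right and each $a^{{\rm in}*}$ to the left. This gives a sum of vectors
\[
\ain(g_1)^*\cdots\ain(g_n)^*A\,\Omega,\qquad A\in\bar\cP .
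\]
They are orthogonal to $\psi$, by Step 1 if $n\ge1$ and by Step 4 if $n=0$. Therefore $\psi=0$.

Spectral measures are inner regular, so compact null sets suffice. We have proved our main result.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $f$ satisfy Eq.~(\ref{f}). In every theory with properties (Q1)--(Q3), and in particular in the theory (\ref{L}) for all $\lambda>0$ and $m>0$, one has $E(N)=0$ for every Borel set $N\subset V_+$ of Lebesgue measure zero. The mass operator $M=\sqrt{H^2-P^2}$ therefore has neither eigenvalues nor singular continuous spectrum in $(0,\infty)$.}
\medskip

At spatial momentum $k$ the energy of a massive state is $\sqrt{k^2+M^2}$. By the Riemann-Lebesgue lemma,
\begin{equation}\label{decay}
\lim_{t\to\infty}\big\la\xi,e^{-it\sqrt{k^2+M^2}}\,\eta\big\ra=0\qquad\mbox{for all $k$ and all }\xi,\eta\in E(V_+)\cH .
\end{equation}
Since $k$ is fixed, this decay is not the spreading of a wave packet. It would fail for any stable massive particle.

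The assumption that $f$ has no zeros cannot simply be dropped. If $\lambda=0$, and $f$ is small and vanishes near $\omega=m$, then $m^2-p^2+\tilde\gamma$ has a real zero and a particle survives.

We finally return to the formulas of Ref.~\cite{RK}. Let $\rho$ be the K\"all\'en-Lehmann measure of $\varphi-\la\Omega,\varphi\Omega\ra$. It has no atom at zero, since a massless scalar two-point function is infrared divergent in $1+1$ dimensions. By Theorem 2 it has a density $\rho(s)$. By (Q2), $\rho(s)/\sqrt{k^2+s}$ is integrable for $k\neq0$. The exact response function, which for $\lambda=0$ is the function $\alpha(k,t)$ of Ref.~\cite{RK}, thus satisfies
\begin{equation}\label{alpha}
\alpha(k,t)=\int_0^\infty ds\,\rho(s)\,\frac{\sin\big(t\sqrt{k^2+s}\,\big)}{\sqrt{k^2+s}}\longrightarrow0\qquad(t\to\infty,\ k\ne0).
\end{equation}

Let $G(s)=\int ds'\rho(s')/(s'-s-i0)$ be the exact retarded propagator, so that ${\rm Im}\,G=\pi\rho$. For $g,g'\in\cT$, the vacuum expectation of Eq.~(\ref{red}), extended by continuity to Schwartz $h$, gives
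\begin{equation}\label{overlap}
\la\Omega,\ain(g)\varphi(g')^*\Omega\ra=-i(2\pi)^2\int d^2p\;w\,\overline{w'}\;\overline{G(p^2)} .
\end{equation}
By Eq.~(\ref{aa}), the component of the field that creates one noise quantum from the vacuum is therefore $\varphi_c=G*J^N$. For $\lambda=0$ one has $G=(m^2-p^2+\tilde\gamma)^{-1}$, and $\varphi_c$ is the large-time field considered in Ref.~\cite{RK}.

Apply the Schwarz inequality to Eq.~(\ref{overlap}), using Eq.~(\ref{aa}) and $\|\varphi(g')^*\Omega\|^2=(2\pi)^3\int d^2p\,\rho(p^2)|w'|^2$. This shows that $G$ is locally square integrable on $(0,\infty)$ and that $\sigma|G|^2\le\rho$. Since $\pi\rho\le|G|$, for almost every $s>0$ we obtain
\begin{equation}\label{bounds}
\sigma(s)|G(s)|^2\le\rho(s)\le\frac1{\pi^2\sigma(s)},\qquad-{\rm Im}\,\frac1{G(s)}\ge\pi\sigma(s).
\end{equation}
Here $G\neq0$ almost everywhere, because it is the boundary value of a nonzero Herglotz function. In particular $\rho>0$ almost everywhere, and the spectrum of $M$ is $[0,\infty)$.

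The last inequality is an equality for $\lambda=0$. So the self-interaction can never reduce the damping below that caused by the reservoir alone. Equation (\ref{bounds}) is a unitarity bound of the kind introduced in Ref.~\cite{LSZ}, and it is the exact counterpart of the one-loop decomposition of the spectral density in Ref.~\cite{MPQ}.

\section{Conclusions}

The covariant reservoir model has been extended to a self-interacting field in $1+1$ dimensions and constructed for all strengths of both couplings. The Langevin equation holds as an operator identity off the light cone in momentum space, with the same Gaussian noise as in the linear model. If the coupling function has no zeros, the mass spectrum above zero is purely absolutely continuous. Every massive state of the vacuum sector then decays in the sense of Eq.~(\ref{decay}), and the exact propagator is damped at least as strongly as in the linear model. The spectral theorem uses only (Q1)--(Q3), so it applies to any other self-interaction for which these properties can be established.

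Our results concern the vacuum sector at zero temperature. They do not exclude massless excitations, or stable solitons in other sectors. We have not proved that the interacting field is a function of the incoming noise alone, which would amount to asymptotic completeness.

\end{document}
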